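\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Hu}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathfrak{C}_p}
\newcommand{\LC}{\mathfrak{LC}_p}
\newcommand{\SC}{\mathfrak{SC}_p}
\newcommand{\TC}{\Theta\mathfrak{C}_p}

\begin{document}
\title[Carath\'eodory skew-product flows]
{A short proof of the continuity and linearization of Carath\'eodory skew-product flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
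A short proof is given of the theorem of Longo, Novo and Obaya that Carath\'eodory differential equations generate continuous, linearizable skew-product flows in topologies of $L^p_{loc}$ type. Continuous dependence and differentiability are obtained from three applications of Gronwall's inequality, with explicit estimates. No subsequence is extracted and no limit of measures is taken.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to give a short proof of the main result of Longo, Novo and Obaya~\cite{LNO}: under natural bounds, a Carath\'eodory differential equation generates a continuous local skew-product flow over its hull, and this flow can be linearized although the limiting Jacobians may be discontinuous in the state variable. The use of integral topologies to form the hull goes back to Miller and Sell~\cite{MS} (see also Sell~\cite{Sell}). The topology $\T_\Theta$ of~\cite{LNO} tests a function only along curves with prescribed moduli of continuity $\Theta$. It is applied to the systems
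\begin{equation}\label{system}
\begin{cases}
\dot x=f(t,x),& x(0)=x_0,\\
\dot y=F(t,x)\,y+h(t,x),& y(0)=y_0,
\end{cases}
\end{equation}
where $f$ is locally Lipschitz in $x$, while $F$ and $h$ need only act continuously on those curves.

The proof in~\cite{LNO} proceeds by compactness. Bounds on the vector fields are carried to the hull by vague limits of measures and the Lebesgue--Besicovitch theorem. Convergence of solutions is shown by extracting a subsequence and identifying its limit, once for each of two sets of hypotheses. Differentiability is proved first for $C^1$ fields and then transferred to their limits.

We replace these steps by one observation. If the solutions of $\dot x=g(t,x)$ have the moduli $\Theta$, then they solve $\dot x=f(t,x)$ up to an error whose integral is bounded by a $\T_\Theta$-seminorm of $g-f$. Gronwall's inequality, with the Lipschitz bound of $f$ alone, then compares the two equations. The same estimate shows that the property of having solutions with these moduli passes to limits. That property is all we need on the hull.

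The paper is arranged as follows; numbered references to~\cite{LNO} follow its arXiv version. Section~\ref{sec:spaces} fixes the spaces and states the classical facts which are used. In Section~\ref{sec:base}, the continuity of time translation is read off from a composition of three continuous maps. Section~\ref{sec:bounds} shows that both sets of hypotheses of~\cite{LNO}, equicontinuous $m$-bounds and bounded $l$-bounds, supply moduli for the solutions.

Section~\ref{sec:dep} contains the basic estimate and the continuity of the skew-product flows, Theorem~\ref{thm:flow}. In Section~\ref{sec:lin} we prove the linearization, Theorem~\ref{thm:lin}, directly for the limiting equation. These two theorems make up the main result. They are obtained for every $1\le p<\infty$, under the original hypotheses or weaker ones, and no result of~\cite{LNO} is assumed. The compactness criteria, the existence theorem for discontinuous fields and the example in~\cite{LNO} are not needed and are not reproved.

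The definitions and the main statements are those of~\cite{LNO}. From that paper we also keep the extension of curves by constants, the stopping of solutions inside a ball, and the use of finite nets in Lemma~\ref{lem:l}. The comparison of a solution with an approximate solution is classical (Coddington and Levinson~\cite[Chapter~1]{CL}), as is the integral mean value formula in Section~\ref{sec:lin}, which~\cite{LNO} uses for $C^1$ fields. Differentiating the superposition operator on a space of curves is the idea behind Robbin's proof of smooth dependence~\cite{Robbin}. Our contribution is to show that these elementary tools suffice for $\T_\Theta$.

Finally, the theory has been developed further in Longo's thesis~\cite{Longo} and, for weak topologies in the tradition of Artstein~\cite{Artstein}, in Longo \emph{et al.}~\cite{LNO2,LNOS}. Our estimate needs the absolute value inside the integral, and we make no claim about weak topologies.

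\section{Spaces, topologies and solutions}\label{sec:spaces}
Fix $1\le p<\infty$. For $j\in\N=\{1,2,\dots\}$, let $B_j$ be the closed ball of radius $j$ about $0\in\R^N$. The letters $I,I'$ always stand for nondegenerate compact intervals with rational endpoints, and $J,J'$ for arbitrary compact intervals. We write $\|\cdot\|_{q,J}$ for the norm of $L^q(J)$, and give matrices the operator norm. For a function $f(t,x)$ and a curve $x(\cdot)$ we put
\[
f[x](t)=f\big(t,x(t)\big).
\]

\begin{defn}
The space $\C(\R^M)$ consists of the Borel maps $f\colon\R\times\R^N\to\R^M$ such that, for each $j$, the function $\sup_{x\in B_j}|f(\cdot,x)|$ is bounded almost everywhere by an element of $L^p_{loc}$. Such an $f$ belongs to $\SC(\R^M)$ if $f(t,\cdot)$ is continuous for almost every $t$. In that case we set
\[
m_f^j(t)=\sup_{x\in B_j}|f(t,x)|,\qquad
l_f^j(t)=\sup_{x\ne z\in B_j}\frac{|f(t,x)-f(t,z)|}{|x-z|},
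\]
and $f$ belongs to $\LC(\R^M)$ if moreover $l_f^j\in L^p_{loc}$ for all $j$. The target is omitted when $M=N$ or when it is clear.
\end{defn}

\begin{defn}
A \emph{suitable set of moduli} is a family $\Theta=\{\theta^I_j\}$ of continuous nondecreasing functions on $[0,\infty)$, vanishing at $0$, with $\theta^I_j\le\theta^{I'}_{j'}$ for $I\subset I'$ and $j\le j'$. Let
\[
\K^I_j=\big\{x\colon I\to B_j \;\big|\; |x(t)-x(s)|\le\theta^I_j(|t-s|)\text{ for all } s,t\in I\big\},
\]
with the uniform norm. The space $\TC(\R^M)$ consists of those $f\in\C(\R^M)$ for which every map $\K^I_j\to L^p(I)$, $x\mapsto f[x]$, is continuous. Its topology $\T_\Theta$ is given by the seminorms
\[
p_{I,j}(f)=\sup_{x\in\K^I_j}\|f[x]\|_{p,I}.
\]
Given a countable dense set $D\subset\R^N$, the topology $\T_D$ on $\LC$ is given by the seminorms $\|f(\cdot,z)\|_{p,I}$, $z\in D$.
\end{defn}

We have $\LC\subset\SC\subset\TC$ by dominated convergence. By H\"older's inequality, the seminorms
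\[
q_{I,j}(f)=\sup_{x\in\K^I_j}\|f[x]\|_{1,I}
\]
are $\T_\Theta$-continuous. The set $\K^I_j$ is convex, and it is compact by the Arzel\`a--Ascoli theorem. A curve $J\to B_j$ with $J\subset I$ and modulus $\theta^I_j$ is regarded as an element of $\K^I_j$, by extending it with its values at the endpoints of $J$.

Functions of the same space which agree almost everywhere are identified, and all the topologies are then metrizable. As noted in~\cite[Proposition~2.6]{LNO}, this is consistent with evaluation along $x\in\K^I_j$. Indeed, if $f\in\TC$ vanishes almost everywhere, Fubini's theorem gives $f[x+z]=0$ in $L^p(I)$ for almost every $z\in B_1$, and we may let $z\to0$ because $x+z\in\K^I_{j+1}$.

We use two classical facts on differential equations (see~\cite{CL,Hale}). First, for $f\in\LC$ the first equation of~\eqref{system} has a unique maximal solution $x(\cdot,f,x_0)$. It is defined on an open interval $I_{f,x_0}\ni0$, and its norm tends to infinity at any finite endpoint. For $F\in\TC(\R^{N\times N})$ and $h\in\TC$, the second equation is then linear with locally integrable coefficients, so it has a unique solution $y(\cdot,f,F,h,x_0,y_0)$ on all of $I_{f,x_0}$. The second fact is Gronwall's inequality: if $w$ is absolutely continuous on $J\ni0$ and $|\dot w|\le a|w|+b$ almost everywhere, with $0\le a,b\in L^1(J)$, then
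\begin{equation}\label{gronwall}
\|w\|_{\infty,J}\le e^{\|a\|_{1,J}}\big(|w(0)|+\|b\|_{1,J}\big).
\end{equation}

\section{Continuity of the base flow}\label{sec:base}
Write $f_t(s,x)=f(s+t,x)$. The next statement contains~\cite[Theorem~3.1]{LNO}.

\begin{thm}\label{thm:base}
The map $(t,f)\mapsto f_t$ is a continuous flow on $(\TC(\R^M),\T_\Theta)$ and on $(\LC,\T_D)$.
\end{thm}

\begin{proof}
Fix $f\in\TC(\R^M)$, $I$, $j$ and $r\in\N$, and let $I'=I+[-r,r]$. For $|t|\le r$ and $x\in\K^I_j$, extended to $\R$ by constants, the function $f_t[x]$ is obtained in three steps:
\[
x\ \longmapsto\ u=x(\cdot-t)|_{I'}\in\K^{I'}_j\ \longmapsto\ \phi=f[u]\in L^p(I')\ \longmapsto\ \phi(\cdot+t)|_I=f_t[x].
\]
The first step is jointly continuous in $(t,x)$ because the curves have a common modulus. The second is continuous by the definition of $\TC$. The third is jointly continuous in $(t,\phi)$ because translation is a strongly continuous group of isometries of $L^p(\R)$. Thus $(t,x)\mapsto f_t[x]\in L^p(I)$ is continuous, and therefore uniformly continuous, on the compact set $[-r,r]\times\K^I_j$. Hence $f_t\in\TC$, and $p_{I,j}(f_s-f_t)\to0$ as $s\to t$ in $[-r,r]$.

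The same three steps show that $p_{I,j}(g_s)\le p_{I',j}(g)$ for $g\in\TC$ and $|s|\le r$. Joint continuity follows from
\[
p_{I,j}(g_s-f_t)\le p_{I',j}(g-f)+p_{I,j}(f_s-f_t).
\]
For $\T_D$, replace the sets of curves by a single constant curve $z\in D$.
\end{proof}

The \emph{hull} of a function, or of a tuple of functions, is the closure of the set of its translates in the space under consideration. By Theorem~\ref{thm:base}, translation restricts to a continuous flow on it.

\section{Moduli given by the $m$-bounds and $l$-bounds}\label{sec:bounds}
The following notion isolates what our proofs require of a vector field.

\begin{defn}
A suitable set $\Theta$ \emph{controls} $f\in\LC$ if, for all $j$ and all intervals $J\subset I$ with $0\in J$, every solution of $\dot x=f(t,x)$ on $J$ with $|x|<j$ has modulus $\theta^I_j$, and so belongs to $\K^I_j$.
\end{defn}

\begin{defn}
For a nonempty set $E\subset\LC$, put
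\[
\mu^I_j(r)=\sup_{f\in E,\ t\in I}\int_t^{t+r}m_f^j(s)\,ds.
\]
The set $E$ has \emph{$L^1_{loc}$-equicontinuous $m$-bounds} if $\mu^I_j(r)\to0$ as $r\to0$ for all $I,j$. It has \emph{$L^p_{loc}$-bounded $l$-bounds} if $\sup_{f\in E}\|l_f^j\|_{p,I}<\infty$ for all $I,j$. We omit the prefixes $L^1_{loc}$ and $L^p_{loc}$ below. A function has one of these properties if the set of its translates does.
\end{defn}

Let also $\sigma^I_j(r)$ be the supremum of $|x(t)-x(s)|$ over all $f\in E$, all $B_j$-valued solutions of $\dot x=f(t,x)$ on subintervals of $I$, and all $s,t$ in their domains with $|t-s|\le r$. The two families of moduli used in~\cite{LNO} are
\[
\Theta_m(E)=\{\mu^I_j\}\qquad\text{and}\qquad\Theta_s(E)=\{\sigma^I_j\}.
\]

\begin{lem}\label{lem:m}
If $E$ has equicontinuous $m$-bounds, then $\Theta_m(E)$ and $\Theta_s(E)$ are suitable sets of moduli, and each controls every element of $E$.
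\end{lem}

\begin{proof}
A $B_j$-valued solution satisfies $|x(t)-x(s)|\le\int_s^tm_f^j$ for $s\le t$. Hence $\sigma^I_j\le\mu^I_j$, and both are moduli for the solutions. Both vanish at $0$ and are nondecreasing in $r$, $I$ and $j$. Splitting an interval in two shows that, for $0\le r\le R$, each of them increases by at most $\mu^{I'}_j(\ep)$ between $r$ and $r+\ep$, where $I'\supset I+[0,R]$. So they are finite and continuous.
\end{proof}

The next lemma is needed only for the statements about $\T_D$. It reduces them to the statements about $\T_\Theta$.

\begin{lem}\label{lem:l}
Let $E\subset(\LC,\T_D)$ have bounded $l$-bounds.
\begin{itemize}
\item[(i)] The closure of $E$ has bounded $l$-bounds.
\item[(ii)] If $f_n\in E$ and $f_n\to f$ in $(\LC,\T_D)$, then $f_n\to f$ in every $\T_\Theta$.
\item[(iii)] If $E$ is compact, it has equicontinuous $m$-bounds.
\end{itemize}
\end{lem}

\begin{proof}
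(i) In the definition of $l_f^j$, replace $B_j$ by a finite set $Z\subset D\cap B_j$. The $L^p(I)$ norm of the resulting function is a $\T_D$-continuous seminorm of $f$. By monotone convergence, $\|l_f^j\|_{p,I}$ is the supremum of these seminorms, so it is lower semicontinuous.

(ii) If $Z$ is a finite $\ep$-net of $B_j$ contained in $D\cap B_j$, then almost everywhere
\[
m^j_{f_n-f}\le\sum_{z\in Z}|(f_n-f)(\cdot,z)|+\ep\,\big(l^j_{f_n}+l^j_f\big).
\]
Letting $n\to\infty$ and then $\ep\to0$, we get $p_{I,j}(f_n-f)\le\|m^j_{f_n-f}\|_{p,I}\to0$.

(iii) Since $|m^j_{f_n}-m^j_f|\le m^j_{f_n-f}$, the last limit shows that $f\mapsto m_f^j$ is continuous from $E$ to $L^1(I)$. Thus $(f,s,t)\mapsto\int_s^tm_f^j$ is uniformly continuous on the compact set $E\times I\times I$, for every $I$. It vanishes when $s=t$, which proves the claim.
\end{proof}

\section{Continuous dependence and the skew-product flows}\label{sec:dep}
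We begin with the basic estimate.

\begin{prop}\label{prop:est}
Let $f\in\LC$ and $x=x(\cdot,f,x_0)$. Suppose that $0\in J\subset I\cap I_{f,x_0}$ and $|x|<j-1$ on $J$, and put $L=\exp\|l_f^j\|_{1,I}$. If $\Theta$ controls $g\in\LC$ and
\[
\delta:=L\,\big(|z_0-x_0|+q_{I,j}(g-f)\big)<1,
\]
then $z=x(\cdot,g,z_0)$ is defined on $J$, its restriction to $J$ belongs to $\K^I_j$, and
\[
\|z-x\|_{\infty,J}\le\delta.
\]
\end{prop}

\begin{proof}
Let $J'$ be the largest subinterval of $J\cap I_{g,z_0}$ which contains $0$ and on which $|z-x|\le1$. It is closed, since a bounded solution can be continued. On $J'$ we have $|z|<j$, so $z|_{J'}\in\K^I_j$. Therefore
\[
|\dot z-\dot x|\le l_f^j\,|z-x|+\big|(g-f)[z]\big|\quad\text{on }J',\qquad
\big\|(g-f)[z]\big\|_{1,J'}\le q_{I,j}(g-f).
\]
By~\eqref{gronwall}, $|z-x|\le\delta<1$ on $J'$. So $J'$ is also open in $J$, and $J'=J$.
\end{proof}

\begin{thm}\label{thm:dep}
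Suppose that $\Theta$ controls every $f_n$, that $f_n\to f$ in $(\LC,\T_\Theta)$, and that $x_{0,n}\to x_0$. Let $J\subset I_{f,x_0}$.
\begin{itemize}
\item[(i)] For large $n$ the solution $x_n=x(\cdot,f_n,x_{0,n})$ is defined on $J$, and it converges to $x=x(\cdot,f,x_0)$ uniformly on $J$.
\item[(ii)] $\Theta$ controls $f$.
\item[(iii)] If also $F_n\to F$ in $(\TC(\R^{N\times N}),\T_\Theta)$, $h_n\to h$ in $(\TC,\T_\Theta)$ and $y_{0,n}\to y_0$, then $y_n=y(\cdot,f_n,F_n,h_n,x_{0,n},y_{0,n})$ converges uniformly on $J$ to $y=y(\cdot,f,F,h,x_0,y_0)$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $0\in J$.

(i) Choose $I$ and $j$ as in Proposition~\ref{prop:est}, and apply it with $g=f_n$.

(ii) Let $I\supset J$ and $j$ be arbitrary, subject to $|x|<j$ on $J$. By (i), $|x_n|<j$ on $J$ for large $n$. Then $x_n$ has modulus $\theta^I_j$ on $J$, and so does its limit $x$. Here $x_0$ is arbitrary, as we may take $x_{0,n}=x_0$.

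(iii) With $I,j$ as in (i), the restrictions of $x_n$ to $J$ converge to that of $x$ in $\K^I_j$. Hence $A_n=F_n[x_n]$ and $A=F[x]$ satisfy
\[
\|A_n-A\|_{1,J}\le q_{I,j}(F_n-F)+\|F[x_n]-F[x]\|_{1,J}\to0.
\]
Likewise $b_n=h_n[x_n]\to b=h[x]$ in $L^1(J)$. The difference $w=y_n-y$ solves $\dot w=A_nw+(A_n-A)y+b_n-b$, so~\eqref{gronwall} gives
\[
\|w\|_{\infty,J}\le e^{\|A_n\|_{1,J}}\big(|y_{0,n}-y_0|+\|A_n-A\|_{1,J}\|y\|_{\infty,J}+\|b_n-b\|_{1,J}\big)\to0.\qedhere
\]
\end{proof}

The two theorems on continuous dependence of~\cite[Theorems~5.5 and~5.8]{LNO} are special cases.

\begin{cor}\label{cor:dep}
Let $E\subset\LC$, $f_n\in E$, $f\in\LC$ and $x_{0,n}\to x_0$. The conclusions of Theorem~\ref{thm:dep} hold in each of the following situations.
\begin{itemize}
\item[(a)] $E$ has equicontinuous $m$-bounds, $\Theta=\Theta_m(E)$, and $f_n\to f$ in $\T_\Theta$.
\item[(b)] $E$ has bounded $l$-bounds and is $\T_D$-compact, $\Theta=\Theta_s(E)$, and $f_n\to f$ in $\T_D$. In particular, this $\Theta$ is a suitable set of moduli.
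\end{itemize}
Conclusion {\rm (i)} holds whenever $E$ has bounded $l$-bounds and $f_n\to f$ in $\T_D$.
\end{cor}

\begin{proof}
In case (a) use Lemma~\ref{lem:m}, and in case (b) use it together with Lemma~\ref{lem:l}(ii),(iii). For the last assertion, apply (b) to the compact set $\{f_n\mid n\in\N\}\cup\{f\}$.
\end{proof}

We can now prove the first half of the main result, \cite[Theorems~5.6 and~5.9]{LNO}.

\begin{thm}\label{thm:flow}
Let $f\in\LC$, and assume one of the following.
\begin{itemize}
\item[(m)] $f$ has equicontinuous $m$-bounds, $\Theta=\Theta_m(\{f_t\mid t\in\R\})$ and $\T=\T_\Theta$.
\item[(l)] $f$ has bounded $l$-bounds and $\T=\T_D$.
\end{itemize}
Let $H$ be the hull of $f$ in $(\LC,\T)$.
\begin{itemize}
\item[(i)] The set $\U_1=\{(t,g,x_0)\mid t\in I_{g,x_0}\}$ is open in $\R\times H\times\R^N$, and
\[
\Phi_1(t,g,x_0)=\big(g_t,\,x(t,g,x_0)\big)
\]
is a continuous local skew-product flow on $H\times\R^N$ with domain $\U_1$.
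\item[(ii)] In case {\rm (l)}, assume also that $H$ is compact and take $\Theta=\Theta_s(H)$. For $F\in\TC(\R^{N\times N})$ and $h\in\TC$, let $\Hu$ be the hull of $(f,F,h)$ for $\T\times\T_\Theta\times\T_\Theta$. The set $\U_2=\{(t,g,G,k,x_0,y_0)\mid t\in I_{g,x_0}\}$ is open in $\R\times\Hu\times\R^{2N}$, and
\[
\Phi_2(t,g,G,k,x_0,y_0)=\big(g_t,G_t,k_t,\,x(t,g,x_0),\,y(t,g,G,k,x_0,y_0)\big)
\]
is a continuous local skew-product flow on $\Hu\times\R^{2N}$ with domain $\U_2$.
\end{itemize}
\end{thm}

\begin{proof}
In case (m), $\Theta$ controls the translates of $f$ by Lemma~\ref{lem:m}, hence all of $H$ by Theorem~\ref{thm:dep}(ii). So Theorem~\ref{thm:dep} applies to convergent sequences in $H$. In case (l), $H$ has bounded $l$-bounds by Lemma~\ref{lem:l}(i), and Corollary~\ref{cor:dep} applies to them.

Let $(t_n,g_n,x_{0,n})\to(t,g,x_0)\in\U_1$, and choose $J\subset I_{g,x_0}$ with $t$ in its interior. For large $n$ we have $t_n\in J\subset I_{g_n,x_{0,n}}$, so $\U_1$ is open. Uniform convergence on $J$ gives $x(t_n,g_n,x_{0,n})\to x(t,g,x_0)$. The first components of the elements of $\Hu$ lie in $H$, so the same argument applies to $\U_2$ and $y$. The base components are continuous by Theorem~\ref{thm:base}. The flow identities follow from uniqueness, since the translate by $t$ of a maximal solution is a maximal solution of the translated system.
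\end{proof}

\section{Linearization of the flow}\label{sec:lin}
The second half of the main result is~\cite[Theorem~6.1]{LNO}. There $E_1$ has equicontinuous $m$-bounds and $\Theta=\Theta_m(E_1)$, which by Lemma~\ref{lem:m} is a special case of the hypothesis below. The point of the proof is that a bound for the Taylor remainder along curves survives limits in $\T_\Theta$, whereas continuity of the Jacobian need not.

\begin{thm}\label{thm:lin}
Let $\Theta$ control every element of $E_1\subset\LC$. Suppose that each $f\in E_1$ is $C^1$ in $x$ for almost every $t$, with Jacobian $\partial_xf\in\SC(\R^{N\times N})$. Let $(g,G)$ belong to the closure of $\{(f,\partial_xf)\mid f\in E_1\}$ in $\LC\times\TC(\R^{N\times N})$ for $\T_\Theta\times\T_\Theta$. Write $y(\cdot,\eta)$ for the solution of
\[
\dot y=G\big(t,x(t,g,x_0)\big)\,y,\qquad y(0)=\eta.
\]
Then, for every $J\subset I_{g,x_0}$,
\[
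\big\|x(\cdot,g,x_0+\eta)-x(\cdot,g,x_0)-y(\cdot,\eta)\big\|_{\infty,J}=o(|\eta|)\qquad\text{as }\eta\to0.
\]
In particular, $\big(x(t,g,x_0+\ep y_0)-x(t,g,x_0)\big)/\ep\to y(t,y_0)$ as $\ep\to0^+$, uniformly for $t\in J$ and $y_0\in B_1$.
\end{thm}

\begin{proof}
We may assume that $0\in J$. By Theorem~\ref{thm:dep}(ii), $\Theta$ controls $g$. Apply Proposition~\ref{prop:est} with both fields equal to $g$. It gives $I$, $j$ and $L$ such that, for $L|\eta|<1$, the restrictions to $J$ of $x=x(\cdot,g,x_0)$ and $z=x(\cdot,g,x_0+\eta)$ belong to $\K^I_j$ and lie at distance at most $r=L|\eta|$. For $F\in\TC(\R^{N\times N})$ put
\[
\omega_F(r)=\sup\big\{\|F[u]-F[x]\|_{1,I}\;\big|\;u\in\K^I_j,\ \|u-x\|_{\infty,I}\le r\big\}.
\]
By the definition of $\TC$, $\omega_F(r)\to0$ as $r\to0$. We claim that
\begin{equation}\label{taylor}
\big\|g[z]-g[x]-G[x](z-x)\big\|_{1,I}\le r\,\omega_G(r).
\end{equation}
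Keep the curves $x$ and $z$ fixed. If $(g,G)$ is replaced by $(f,\partial_xf)$ with $f\in E_1$, the function inside the norm equals almost everywhere
\[
\int_0^1\big((\partial_xf)[x+\alpha(z-x)]-(\partial_xf)[x]\big)(z-x)\,d\alpha .
\]
The curves $x+\alpha(z-x)$ lie in the convex set $\K^I_j$, so Tonelli's theorem gives~\eqref{taylor} for this pair. Both sides of~\eqref{taylor} are continuous functions of the pair for $\T_\Theta\times\T_\Theta$; for the right side, note that $|\omega_F(r)-\omega_{F'}(r)|\le2q_{I,j}(F-F')$. Hence~\eqref{taylor} holds on the closure, as claimed.

On $J$, the function $w=z-x-y(\cdot,\eta)$ satisfies $w(0)=0$ and
\[
\dot w=G[x]\,w+\big(g[z]-g[x]-G[x](z-x)\big).
\]
By~\eqref{gronwall} and~\eqref{taylor},
\[
\|w\|_{\infty,J}\le e^{\|G[x]\|_{1,J}}\,L|\eta|\;\omega_G(L|\eta|)=o(|\eta|).
\]
For the last assertion take $\eta=\ep y_0$ and use the linearity of $y(\cdot,\eta)$ in $\eta$.
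\end{proof}

Together, the two halves give the linearized skew-product flow of~\cite[Definition~6.2]{LNO}.

\begin{cor}
Let $f\in\LC$ have equicontinuous $m$-bounds and be $C^1$ in $x$ for almost every $t$, with $\partial_xf\in\SC(\R^{N\times N})$. Let $\Theta=\Theta_m(\{f_t\mid t\in\R\})$, and let $\Hu$ be the hull of $(f,\partial_xf)$ in $\LC\times\TC(\R^{N\times N})$ for $\T_\Theta\times\T_\Theta$. Then
\[
\Psi(t,g,G,x_0,y_0)=\big(g_t,G_t,\,x(t,g,x_0),\,y(t,g,G,0,x_0,y_0)\big)
\]
is a continuous local skew-product flow on $\Hu\times\R^{2N}$, and its last component equals $\partial_{x_0}x(t,g,x_0)\,y_0$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:flow}(ii) with $F=\partial_xf$ and $h=0$, and Theorem~\ref{thm:lin} with $E_1=\{f_t\mid t\in\R\}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Artstein} \textsc{Z. Artstein}: Topological dynamics of an ordinary differential equation, \emph{J. Differential Equations} \textbf{23} (1977), 216--223.
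\bibitem{CL} \textsc{E.A. Coddington, N. Levinson}: \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, New York, 1955.
\bibitem{Hale} \textsc{J.K. Hale}: \emph{Ordinary Differential Equations}, second edition, Krieger, Huntington, 1980.
\bibitem{Longo} \textsc{I.P. Longo}: \emph{Topologies of continuity for Carath\'eodory differential equations with applications in non-autonomous dynamics}, Ph.D. thesis, Universidad de Valladolid, 2018.
\bibitem{LNO} \textsc{I.P. Longo, S. Novo, R. Obaya}: Topologies of $L^p_{loc}$ type for Carath\'eodory functions with applications in non-autonomous differential equations, \emph{J. Differential Equations} \textbf{263} (2017), 7187--7220; arXiv:1705.00926.
\bibitem{LNO2} \textsc{I.P. Longo, S. Novo, R. Obaya}: Weak topologies for Carath\'eodory differential equations. Continuous dependence, exponential dichotomy and attractors, arXiv:1709.06343.
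\bibitem{LNOS} \textsc{I.P. Longo, S. Novo, R. Obaya, A.M. Sanz}: A new class of generalized ordinary differential equations with applications, arXiv:2601.11274.
\bibitem{MS} \textsc{R.K. Miller, G. Sell}: Volterra Integral Equations and Topological Dynamics, \emph{Mem. Amer. Math. Soc.}, no.~102, Amer. Math. Soc., Providence, 1970.
\bibitem{Robbin} \textsc{J.W. Robbin}: On the existence theorem for differential equations, \emph{Proc. Amer. Math. Soc.} \textbf{19} (1968), 1005--1006.
\bibitem{Sell} \textsc{G. Sell}: \emph{Topological Dynamics and Ordinary Differential Equations}, Van Nostrand-Reinhold, London, 1971.
\end{thebibliography}
\end{document}
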